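\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gah}{\widehat{\mathfrak{a}}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\gd}{\mathfrak{d}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gG}{\mathfrak{G}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tGamma}{\widetilde{\Gamma}}
\newcommand{\tnu}{\tilde{\nu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{o}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
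\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title{Existence of measured quantum transformation groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enock and Timmermann attached a Hopf bimodule to every braided-commutative
Yetter-Drinfel'd algebra $(N,\ga,\gah)$ over a locally compact quantum group
$\bG$, and proved that it is a measured quantum groupoid when $N$ carries a
suitable weight. We determine all measured quantum groupoid structures on this
Hopf bimodule. One exists if and only if a canonical flow on $N$ preserves a
measure on the centre of the finite part of $N$. This holds when $N$ is a factor
or is properly infinite, and it holds for every $N$ when $\bG$ is a
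$\sigma$-compact group or the dual of one. It fails in general: over one fixed
Kac algebra, every flow on an abelian von Neumann algebra occurs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Measured quantum groupoids}
A measured quantum groupoid, as defined by F. Lesieur (\cite{L}) and M. Enock
(\cite{E2}), has three ingredients. The first is a Hopf bimodule over a von
Neumann algebra $N$. The second is a pair of invariant operator-valued weights,
which replace the Haar systems of a groupoid. The third is a weight on $N$,
relatively invariant with respect to this pair, which replaces a quasi-invariant
measure. In natural constructions, the third ingredient tends to enter as a
hypothesis. This is so, for instance, for depth 2 inclusions (\cite{E1}).

\subsection{Measured quantum transformation groupoids}
Let $\bG$ be a locally compact quantum group and $(N,\ga,\gah)$ a
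braided-commutative $\bG$-Yetter-Drinfel'd algebra. Extending algebraic
constructions of \cite{Lu} and \cite{BM}, M. Enock and T. Timmermann (\cite{ET})
made the crossed product $\bG\ltimes_\ga N$ into a Hopf bimodule
$\gH(N,\ga,\gah)$, with a co-inverse $\tR$ and a left-invariant operator-valued
weight $T$. Their main theorem (\cite{ET}, 5.9) gives a condition on the
Radon-Nikodym cocycle of a weight $\nu$ under which $T$, $\tR T\tR$ and $\nu$
define a measured quantum groupoid. They identify its dual, and they verify the
condition when $\ga$ is integrable, in particular when $\bG$ is compact. An
algebraic version, again for algebras given with a suitable functional, is due
to F. Taipe (\cite{Ta}).

This leaves the question whether the hypothesis can be removed: is
$\gH(N,\ga,\gah)$ always a measured quantum groupoid, for some choice of the
weights? We know of no earlier answer.

\subsection{Results}
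The answer is negative, and we find the exact obstruction. The modular group of
$T$ induces a flow $\gamma$ on $N$ (\cite{ET}, 5.8), which depends only on
$(N,\ga,\gah)$. Unless stated otherwise, weights and operator-valued weights are
normal, semi-finite and faithful.

\begin{maintheorem}
\begin{enumerate}
\item The left-invariant operator-valued weights of $\gH(N,\ga,\gah)$ form a
family $T_u$, parametrized by the $\gamma$-cocycles $u$. If a weight $\nu$ is
invariant under $\Ad u_t\circ\gamma_t$, then $T_u$, $\tR T_u\tR$ and $\nu$
define a measured quantum groupoid, and its dual is carried by $\gH(N,\gah,\ga)$.
\item $\gH(N,\ga,\gah)$ carries a structure of measured quantum groupoid if and
only if the centre of the finite part of $N$ has a $\gamma$-invariant weight.
\item This is the case if $N$ is a factor, if $N$ is properly infinite, or if
$\bG$ is a $\sigma$-compact locally compact group or the dual of one.
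\item There is a Kac algebra $\bK$ such that every flow on an abelian von
Neumann algebra is the flow $\gamma$ of a braided-commutative
$\bK$-Yetter-Drinfel'd algebra. Hence some of the Hopf bimodules
$\gH(N,\ga,\gah)$ carry no structure of measured quantum groupoid.
\end{enumerate}
\end{maintheorem}

The complete list of structures is given in \ref{thmqg}. Part (4) shows that the
third ingredient of a measured quantum groupoid cannot be obtained from the
first two, even if the basis is abelian and the operator-valued weights may be
changed.

The freedom to change $T$ is needed. It is stated in (\cite{ET}, 5.10(i)) that
$T$ itself works whenever $N$ is properly infinite. We give a counterexample in
\ref{propinf}, and part (3) is the corrected statement. We do not characterize
the quantum groups $\bG$ over which every $N$ satisfies the condition in (2).

The paper has the following plan. Chapter \ref{pre} collects the results we
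quote. In chapter \ref{inv} we classify the invariant operator-valued weights,
and in chapter \ref{rel} the relatively invariant weights. The existence
criterion is proved in chapter \ref{exist}, and the duality in chapter
\ref{duality}. Chapter \ref{groups} treats groups and their duals. The
counterexamples are in chapter \ref{examples}.

\section{Preliminaries}\label{pre}

\subsection{Weights and operator-valued weights}\label{ovw}
We use modular theory as in \cite{T} and \cite{H}. A \emph{flow} is a continuous
one-parameter group of automorphisms. A \emph{cocycle} for a flow $\theta$ is a
strongly continuous family of unitaries with $u_{s+t}=u_s\theta_s(u_t)$. We then
write $\theta^u_t=\Ad u_t\circ\theta_t$. The weight with density $h$ with
respect to $\nu$ is denoted by $\nu_h$.

Let $S$, $S'$ be operator-valued weights from $Q$ to $P\subset Q$, and $\mu$ a
weight on $P$. The restriction $\sigma^S$ of $\sigma^{\mu\circ S}$ to
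$P'\cap Q$ and the unitaries $(DS':DS)_t=(D\mu\circ S':D\mu\circ S)_t$ do not
depend on $\mu$. The map $S'\mapsto(DS':DS)$ is a bijection onto the set of
$\sigma^S$-cocycles in $P'\cap Q$.

A closed positive quadratic form which agrees with a bounded one on a dense set
is equal to it. By polarization, the same holds if they agree on the elementary
tensors of a Hilbert tensor product.

\subsection{Locally compact quantum groups}
For $\bG=(M,\Gamma,\varphi,\varphi\circ R)$ we follow \cite{KV1}, \cite{KV2} and
\cite{ET}. Thus $H=H_\varphi$, the fundamental unitary
$W\in M\otimes\widehat M$ satisfies $\Gamma(x)=W^*(1\otimes x)W$, the scaling
group is $\tau$ and the modulus is $\delta$. Objects of the dual carry a hat,
and $\widehat\sigma$ is the modular group of $\widehat\varphi$. We have
$R(\delta^{it})=\delta^{-it}$, $\tau_s(\delta^{it})=\delta^{it}$ and
\begin{equation}\label{eqW}
(R\otimes\widehat R)(W)=W,\qquad
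(\tau_t\otimes\widehat\sigma_t)(W)=(\delta^{-it}\otimes1)W.
\end{equation}
The maps $\kappa_t=\Ad\delta^{it}\circ\tau_t$ are automorphisms of $\bG$.

\subsection{Left actions (\cite{V})}\label{action}
Let $\ga:N\to M\otimes N$ be a left action, $N^\ga$ its fixed point algebra, and
$Q=\bG\ltimes_\ga N=(\ga(N)\cup\widehat M\otimes1)''$. The dual action
$\tilde\ga$ has fixed point algebra $\ga(N)$, and
$T=(\widehat\varphi\otimes\id)\tilde\ga$ is an operator-valued weight from $Q$
to $\ga(N)$. For a weight $\nu$ on $N$, the dual weight
$\tnu=\nu\circ\ga^{-1}\circ T$ has GNS space $\cH=H\otimes H_\nu$, and
\[\Lambda_{\tnu}((y\otimes1)\ga(x))
=\Lambda_{\widehat\varphi}(y)\otimes\Lambda_\nu(x)
\qquad(y\in\gN_{\widehat\varphi},\ x\in\gN_\nu).\]
These elements span a core. The unitary
$U^\ga=J_{\tnu}(\widehat J\otimes J_\nu)\in M\otimes B(H_\nu)$ satisfies
$\ga(x)=U^\ga(1\otimes x)U^{\ga*}$ and
$(\Gamma\otimes\id)(U^\ga)=U^\ga_{23}U^\ga_{13}$.

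The Radon-Nikodym cocycle
$D_t(\nu)=\Delta_{\tnu}^{it}(\widehat\Delta^{-it}\otimes\Delta_\nu^{-it})$
belongs to $M\otimes N$ (\cite{BV}), and by (\cite{ET}, 5.6),
\begin{equation}\label{eqsigma}
(\tau_t\otimes\sigma_t^{\tnu})(W_{12})
=\delta_1^{-it}\,W_{12}\,(\id\otimes\ga)(D_t(\nu)).
\end{equation}
If $c_t=(D\nu':D\nu)_t$, then
$\sigma_t^{\tilde\nu'}=\Ad\ga(c_t)\circ\sigma_t^{\tnu}$. Moreover,
\begin{equation}\label{eqcomm}
(1\otimes\ga(x))W_{12}=W_{12}\,(\id\otimes\ga)\ga(x)\qquad(x\in N).
\end{equation}
So \eqref{eqsigma} gives the chain rule
\begin{equation}\label{eqchain}
D_t(\nu')=\ga(c_t)D_t(\nu)(1\otimes c_t^*).
\end{equation}

A weight $\nu$ is \emph{$\delta^{-1}$-invariant} if
$\nu((\omega_\xi\otimes\id)\ga(x))=\|\delta^{-1/2}\xi\|^2\nu(x)$ for all
$x\in\gM_\nu^+$ and $\xi\in\mathcal D(\delta^{-1/2})$. Dual actions are
integrable, and integrable actions have such weights (\cite{V}, 2.5). For such a
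weight, $\ga\circ\sigma_t^\nu=(\kappa_t\otimes\sigma_t^\nu)\circ\ga$ (\cite{V},
2.4). Applying this to a balanced weight on $2\times2$ matrices, one sees that
the cocycle derivative of two $\delta^{-1}$-invariant weights lies in $N^\ga$.

\subsection{Measured quantum groupoids (\cite{L}, \cite{E2}, \cite{ET})}
\label{defMQG}
Let $(N,Q,\alpha,\beta,\Gamma)$ be a Hopf bimodule. An operator-valued weight
$S$ from $Q$ to $\alpha(N)$ is \emph{left-invariant} if
$(\id*S)\Gamma(x)=S(x)\otimes_N1$ for all $x\in\gM_S^+$. Right-invariance of an
operator-valued weight $S'$ from $Q$ to $\beta(N)$ is defined symmetrically.
Given such $S$, $S'$ and a weight $\nu$ on $N$, the triple $(S,S',\nu)$ is a
\emph{structure of measured quantum groupoid} if the modular groups of
$\nu\circ\alpha^{-1}\circ S$ and $\nu\circ\beta^{-1}\circ S'$ commute. This is
the definition in (\cite{ET}, 5.1).

We call the structure \emph{strict} if moreover $\nu\circ\beta^{-1}$ is
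invariant under $\sigma^S$ and $\nu\circ\alpha^{-1}$ under $\sigma^{S'}$. Such
an invariance is among the original axioms of \cite{L}. It is listed in
(\cite{ET}, 5.3) as a consequence of the definition above, but it is not one.
Indeed, take $N=B(L^2(\R))$, the pair groupoid $Q=N\otimes N^\op$,
$S=\id\otimes\chi^\op$ and $S'=\chi\otimes\id$, where the densities of $\nu$ and
$\chi$ are the exponentials of position and momentum. Then $\sigma^\nu$ and
$\sigma^\chi$ commute, but $\sigma^\chi$ scales $\nu$.

We shall see that the existence question has the same answer for both notions.
We use the duality theory of \cite{L} and \cite{E2} only for strict structures.

\subsection{Braided-commutative Yetter-Drinfel'd algebras (\cite{ET})}\label{YD}
Let $\ga$ and $\gah$ be left actions of $\bG$ and $\widehat\bG$ on $N$, and let
$\sigma$ be the flip of $H\otimes H$. Then $(N,\ga,\gah)$ is a
\emph{$\bG$-Yetter-Drinfel'd algebra} if
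\[(\id\otimes\ga)\gah=\Ad(\sigma W\otimes1)\circ(\id\otimes\gah)\ga.\]
Put $x^\op=J_\nu x^*J_\nu$ and
\[\ga^\op(x^\op)=(R\otimes\cdot^\op)\ga(x)
=(\widehat J\otimes J_\nu)\ga(x^*)(\widehat J\otimes J_\nu)
=U^{\ga*}(1\otimes x^\op)U^\ga,\]
and define $\gah^\op$ likewise. The algebra is \emph{braided-commutative} if
$\ga^\op(N^\op)$ and $\gah^\op(N^\op)$ commute. Then $(N,\gah,\ga)$ is a
braided-commutative $\widehat\bG$-Yetter-Drinfel'd algebra. From now on,
$(N,\ga,\gah)$ is braided-commutative, and $\cU=U^\ga U^{\gah*}$. We use the
following results of \cite{ET}, which hold for every weight $\nu$.

(a) We have $N^\ga\subset Z(N)$, and $\beta(x)=U^\ga\gah^\op(x^\op)U^{\ga*}$
defines an injective anti-$*$-homomorphism from $N$ into $Q\cap\ga(N)'$ (2.5.4,
2.5.5).

(b) There is a Hopf bimodule $\gH(N,\ga,\gah)=(N,Q,\ga,\beta,\tGamma)$. It has a
co-inverse $\tR$ with $\tR\circ\ga=\beta$ and
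$\tR(y\otimes1)=\widehat R(y)\otimes1$ for $y\in\widehat M$ (4.4, 4.6).

(c) There is a unitary $V_2:\cH\otimes_\nu\cH\to H\otimes\cH$ which sends
$\cU(\zeta\otimes\Lambda_\nu(q))\otimes_\nu\Xi$ to $\zeta\otimes\ga(q)\Xi$, and
carries $1\otimes_NX$ to $1\otimes X$ for $X\in\ga(N)'$. It carries $\tGamma$ to
\[\gc=(\widehat R\otimes\tR)\circ\tilde\ga\circ\tR\]
(4.3, 4.7). Thus $\gc$ is a left action of $\widehat\bG$ on $Q$, with
$Q^\gc=\beta(N)$. By 4.4(iii), $\gc(\ga(x))=(\id\otimes\ga)\gah(x)$.

(d) $T$ is left-invariant, and there is a flow $\gamma$ on $N$ with
$\sigma_t^T\circ\beta=\beta\circ\gamma_t$ (5.4, 5.8). We call $\gamma$ the
\emph{canonical flow} of $(N,\ga,\gah)$.

\section{Invariant operator-valued weights}\label{inv}

In this chapter, we compare two operator-valued weights which are equivariant
for an action (\ref{unique}), and express a cocycle perturbation as a sum of
compressions (\ref{absorb}). This gives all invariant operator-valued weights of
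$\gH(N,\ga,\gah)$ (\ref{thinv}). Under additional commutation hypotheses, a
uniqueness theorem of this kind is in (\cite{L}, chap.~5).

\begin{definition}
Let $\gc$ be a left action of a locally compact quantum group $\bH$ on a von
Neumann algebra $Q$, which restricts to a subalgebra $P$. An operator-valued
weight $S$ from $Q$ to $P$ is \emph{equivariant} if
$(\id\otimes S)\gc(x)=\gc(S(x))$ for all $x\in\gM_S^+$.
\end{definition}

By \ref{ovw}, it suffices to check this after applying vector functionals to the
first leg.

\begin{proposition}\label{unique}
If $S_1$ and $S_2$ are equivariant, then $(DS_2:DS_1)_t\in Q^\gc$ for all $t$.
\end{proposition}

\begin{proof}
Let $K=L^2(\bH)$, let $\delta_\bH$ be the modulus of $\bH$, and let $\varsigma$
denote the flip. By biduality (\cite{V}, 2.6), there is a unitary
$X\in L^\infty(\bH)\otimes B(K)$ such that
\[\gd=\Ad X_{12}\circ(\varsigma\otimes\id)(\id\otimes\gc)\]
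is an action of $\bH$ on $B(K)\otimes Q$ whose restriction to $B(K)\otimes P$ is
conjugate to a dual action. So there is a $\delta_\bH^{-1}$-invariant weight
$\Theta$ on $B(K)\otimes P$. Put $\bar S_j=\id\otimes S_j$ and
$\Theta_j=\Theta\circ\bar S_j$.

If $z\in\gM^+_{\bar S_j}$, each $(\omega_\zeta\otimes\id)(z)$ lies in
$\gM_{S_j}^+$. Hence $(\id\otimes\id\otimes S_j)(\id\otimes\gc)(z)$ agrees on
elementary tensors with the bounded operator $(\id\otimes\gc)(\bar S_j(z))$, and
the two are equal. As $\id\otimes\id\otimes S_j$ commutes with $\Ad X_{12}$, we
get that $\bar S_j$ is equivariant for $\gd$.

Fix $\xi\in\mathcal D(\delta_\bH^{-1/2})$ and put
$C=\|\delta_\bH^{-1/2}\xi\|^2$. By what precedes, the normal weight
$\rho=\Theta_j\circ(\omega_\xi\otimes\id)\circ\gd$ satisfies
$\rho(y^*y)=C\,\Theta_j(y^*y)$ for $y\in\gN_{\Theta_j}\cap\gN_{\bar S_j}$.

Now let $x\in\gN_{\Theta_j}$ and $b=\bar S_j(x^*x)$. As $\Theta(b)<\infty$, the
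spectral projections $e_n=1_{[0,n]}(b)$ increase to $1$. The elements $x_n=xe_n$
lie in $\gN_{\Theta_j}\cap\gN_{\bar S_j}$, and
$\Theta_j(|x-x_n|^2)=\Theta(b)-\Theta(be_n)\to0$. By lower semicontinuity,
\[\rho(|x-x_n|^2)\le\liminf_m\rho(|x_m-x_n|^2)=C\,\Theta_j(|x-x_n|^2)\to0.\]
So $\rho(x^*x)=C\,\Theta_j(x^*x)$, and $\Theta_j$ is
$\delta_\bH^{-1}$-invariant.

Put $w_t=(DS_2:DS_1)_t$. By \ref{action}, $(D\Theta_2:D\Theta_1)_t=1\otimes w_t$
is fixed by $\gd$. Since $X_{12}$ commutes with $1\otimes1\otimes w_t$, this
means that $\gc(w_t)=1\otimes w_t$.
\end{proof}

Let $\lambda$ be the regular representation of $\R$, and fix a weight $\chi$ on
$B(L^2(\R))$ with $\sigma_t^\chi=\Ad\lambda_t$. The next lemma uses the
absorption argument of \cite{CT}.

\begin{lemma}\label{absorb}
Let $S$, $S'$ be operator-valued weights from $Q$ to $P$, let $w_t=(DS':DS)_t$,
and let $B$ be the von Neumann algebra generated by the $w_t$. Let
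$Y\in B\otimes L^\infty(\R)$ be the function $r\mapsto w_r$. Then
\[S'\otimes\chi=(S\otimes\chi)\circ\Ad Y^*,\]
and there are $b_n\in B$ such that $S'(x)=\sum_nS(b_n^*xb_n)$ for all
$x\in Q^+$.
\end{lemma}

\begin{proof}
The unitary $Y$ commutes with $P\otimes1$. The cocycle derivative of
$(S\otimes\chi)\circ\Ad Y^*$ with respect to $S\otimes\chi$ is
$Y(\sigma^S_t\otimes\Ad\lambda_t)(Y^*)$. This is the function
$r\mapsto w_r\sigma_t^S(w_{r-t}^*)=w_t$, which proves the first formula.

Write $\chi=\sum_n\omega_{\eta_n}$, and choose $\zeta$ such that the rank one
operator $p=(\,\cdot\,|\zeta)\zeta$ has $\chi(p)=1$. Evaluating the first
formula at $x\otimes p$ gives the second one, with
$b_n=(\id\otimes\omega_{\eta_n,\zeta})(Y)$.
\end{proof}

We return to $\gH(N,\ga,\gah)$. A family $(u_t)$ in $N$ is a $\gamma$-cocycle if
and only if $(\beta(u_t^*))$ is a $\sigma^T$-cocycle. In that case, we define
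the operator-valued weight $T_u$ from $Q$ to $\ga(N)$ by
\[(DT_u:DT)_t=\beta(u_t^*).\]
Then $\sigma_t^{T_u}\circ\beta=\beta\circ\gamma_t^u$.

\begin{theorem}\label{thinv}
The left-invariant operator-valued weights of $\gH(N,\ga,\gah)$ are exactly the
$T_u$, and the right-invariant ones are exactly the $\tR T_u\tR$, where $u$ runs
through the $\gamma$-cocycles.
\end{theorem}

\begin{proof}
Let $S$ be an operator-valued weight from $Q$ to $\ga(N)$. We first show that
$S$ is left-invariant if and only if it is equivariant for $\gc$.

Let $\xi\in\cH$ be bounded for $\beta$ and $\nu^\op$. By \ref{YD}(c), the
operator $c_\xi:\Xi\mapsto V_2(\xi\otimes_\nu\Xi)$ is a column with entries in
$\ga(N)$. By the definition of the slice maps, left-invariance means that
\[S(c_\xi^*\gc(x)c_\xi)=c_\xi^*\gc(S(x))c_\xi\]
for all such $\xi$ and all $x\in\gM_S^+$. This follows from equivariance,
because $\id\otimes S$ is a bimodule map over $B(H)\otimes\ga(N)$. Conversely,
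the columns $\zeta\otimes\ga(q)$, with $\zeta\in H$ and $q\in\gN_\nu$, are among
the $c_\xi$. So left-invariance implies that
$S((\omega_\zeta\otimes\id)\gc(x))$ and $(\omega_\zeta\otimes\id)\gc(S(x))$
agree on a dense set of vectors. By \ref{ovw}, $S$ is equivariant.

If $S$ is left-invariant, \ref{unique} gives $(DS:DT)_t\in Q^\gc=\beta(N)$, so
$S$ is some $T_u$. Conversely, by \ref{absorb}, we have
$T_u(x)=\sum_nT(b_n^*xb_n)$ with $b_n\in Q^\gc$. If $x\in\gM_{T_u}^+$, each
$b_n^*xb_n$ lies in $\gM_T^+$, and
\[T_u((\omega_\zeta\otimes\id)\gc(x))
=\sum_nT((\omega_\zeta\otimes\id)\gc(b_n^*xb_n))
=(\omega_\zeta\otimes\id)\gc(T_u(x)).\]
So $T_u$ is left-invariant. Finally, conjugation by the co-inverse exchanges
left-invariance and right-invariance.
\end{proof}

\section{Relatively invariant weights}\label{rel}

In this chapter, we compute the commutator of the two modular groups attached to
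any invariant operator-valued weights and any weight on $N$ (\ref{commutator}).
We deduce the list of all structures of measured quantum groupoid on
$\gH(N,\ga,\gah)$ (\ref{thmqg}). As in (\cite{ET}, 5.9), the computation is made
on the unitary $W_{12}$.

\subsection{Notations}
Fix a weight $\nu$ on $N$. For a $\gamma$-cocycle $u$, put
$\Phi_u=\nu\circ\ga^{-1}\circ T_u$ and
\[L_t^u=\sigma_t^{\Phi_u},\qquad
L_t'^{\,u}=\tR L_t^u\tR=\sigma_{-t}^{\Phi_u\circ\tR},\qquad
d^u_{s,t}=(D\nu\circ\gamma^u_{-t}:D\nu)_s.\]
We omit $u$ when $u=1$, and we write $D_t=D_t(\nu)$. Then
\begin{equation}\label{eqbase}
L_t\ga=\ga\sigma_t^\nu,\qquad L_t\beta=\beta\gamma_t,\qquad
L_t'\ga=\ga\gamma_t,\qquad L_t'\beta=\beta\sigma_t^\nu.
\end{equation}
Put $\bW=W_{12}\in M\otimes Q$. For $X\in M\otimes N$, put
$X^\ga=(\id\otimes\ga)(X)$ and $X^\beta=(R\otimes\beta)(X)$. The map
$X\mapsto X^\beta$ is anti-multiplicative, and
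\begin{equation}\label{eqdelta}
X^\beta\delta_1^{-it}=\delta_1^{-it}(\delta_1^{it}X\delta_1^{-it})^\beta.
\end{equation}
The anti-automorphism $R\otimes\tR$ fixes $\bW$ and exchanges $X^\ga$ and
$X^\beta$. Applying it to \eqref{eqcomm} and \eqref{eqsigma}, we obtain the
first and the third of the relations
\begin{gather}
\bW(1\otimes\beta(x))=\ga(x)^\beta\,\bW,\label{eqbeta}\\
(\tau_t\otimes L_t)(\bW)=\delta_1^{-it}\,\bW D_t^\ga,\qquad
(\tau_t\otimes L_t')(\bW)=D_t^\beta\,\bW\delta_1^{it}.\label{eqL}
\end{gather}

\begin{lemma}\label{covariance}
We have $\ga\circ\gamma_t=(\kappa_t\otimes\gamma_t)\circ\ga$ and
$(\kappa_t\otimes\gamma_t)(D_s)=\ga(d_{s,t})D_s(1\otimes d_{s,t}^*)$.
\end{lemma}

\begin{proof}
Apply $\tau_t\otimes L_t$ to \eqref{eqbeta}. As $D_t^\ga$ commutes with
$1\otimes\beta(N)$, the left side becomes
$\delta_1^{-it}\ga(\gamma_t(x))^\beta\,\bW D_t^\ga$. By \eqref{eqdelta}, the
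right side becomes
$\delta_1^{-it}((\kappa_t\otimes\gamma_t)\ga(x))^\beta\,\bW D_t^\ga$. This
proves the first formula.

So $(\kappa_t,\gamma_t)$ is an automorphism of the system $(\bG,N,\ga)$. The
Radon-Nikodym cocycle does not depend on the normalization of the Haar weights.
Hence, by transport of structure,
$(\kappa_t\otimes\gamma_t)(D_s(\nu))=D_s(\nu\circ\gamma_{-t})$, and we conclude
by \eqref{eqchain}.
\end{proof}

\begin{proposition}\label{commutator}
For all $\gamma$-cocycles $u$, $v$ and all $s,t\in\R$,
\[L_s'^{\,v}L_t^u
=\Ad\bigl[\ga(d^v_{t,s})\beta(d^u_{s,t})\bigr]\circ L_t^uL_s'^{\,v}.\]
\end{proposition}

\begin{proof}
Suppose first that $u=v=1$. Put
$Z_{s,t}=\delta_1^{-it}D_s^\beta\,\bW D_t^\ga\delta_1^{is}$. Using \eqref{eqL}
and \eqref{eqdelta}, and then \ref{covariance} and \eqref{eqbeta}, we find
\begin{align*}
(\tau_{s+t}\otimes L_tL_s')(\bW)
&=\delta_1^{-it}\bigl((\kappa_t\otimes\gamma_t)(D_s)\bigr)^\beta\,
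\bW D_t^\ga\delta_1^{is}\\
&=\delta_1^{-it}(1\otimes\beta(d_{s,t})^*)D_s^\beta\ga(d_{s,t})^\beta\,
\bW D_t^\ga\delta_1^{is}\\
&=(1\otimes\beta(d_{s,t})^*)\,Z_{s,t}\,(1\otimes\beta(d_{s,t})).
\end{align*}
We have $(R\otimes\tR)(Z_{s,t})=Z_{t,s}$. So, applying $R\otimes\tR$ and
exchanging $s$ and $t$,
\[(\tau_{s+t}\otimes L_s'L_t)(\bW)
=(1\otimes\ga(d_{t,s}))\,Z_{s,t}\,(1\otimes\ga(d_{t,s})^*).\]
This proves the formula on $\widehat M\otimes1$. On $\ga(N)$, by \eqref{eqbase},
it reads $\gamma_s\sigma_t^\nu=\Ad d_{t,s}\circ\sigma_t^\nu\gamma_s$. This holds
because $\gamma_s\sigma_t^\nu\gamma_{-s}$ is the modular group of
$\nu\circ\gamma_{-s}$. These two algebras generate $Q$.

In general, $L_t^u=\Ad\beta(u_t^*)\circ L_t$ and
$L_s'^{\,v}=\Ad\ga(v_s)\circ L_s'$. By \eqref{eqbase},
\begin{align*}
L_t^uL_s'^{\,v}&=\Ad[\ga(\sigma_t^\nu(v_s))\beta(u_t^*)]\circ L_tL_s',\\
L_s'^{\,v}L_t^u&=\Ad[\ga(v_s)\beta(\sigma_s^\nu(u_t^*))]\circ L_s'L_t.
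\end{align*}
By the first case, $L_s'^{\,v}L_t^u$ is therefore $L_t^uL_s'^{\,v}$ followed by
conjugation by
\[\ga\bigl(v_sd_{t,s}\sigma_t^\nu(v_s^*)\bigr)\,
\beta\bigl(u_td_{s,t}\sigma_s^\nu(u_t^*)\bigr).\]
Since $\nu\circ\gamma^u_{-t}=\nu\circ\gamma_{-t}\circ\Ad u_t^*$, we have
$d^u_{s,t}=u_td_{s,t}\sigma_s^\nu(u_t^*)$, and similarly for $v$.
\end{proof}

\begin{theorem}\label{thmqg}
The structures of measured quantum groupoid on $\gH(N,\ga,\gah)$ are exactly the
triples $(T_u,\tR T_v\tR,\nu)$ for which there are positive non-singular
operators $h$ and $k$, affiliated with $Z(N)^\gamma$, such that for all $t$,
\[\nu\circ\gamma_t^u=\nu_{h^t},\qquad\nu\circ\gamma_t^v=\nu_{k^t},\qquad
\ga(k^{it})\beta(h^{it})\in Z(Q).\]
The strict structures are exactly the triples for which $\nu$ is invariant under
$\gamma^u$ and $\gamma^v$. In particular, $(T,\tR T\tR,\nu)$ is a structure of
measured quantum groupoid whenever $\nu$ is $\gamma$-invariant.
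\end{theorem}

\begin{proof}
By \ref{thinv}, only triples of this form can occur. By \ref{commutator}, such a
triple is a structure if and only if $z_{s,t}=\ga(d^v_{t,s})\beta(d^u_{s,t})$ is
central in $Q$ for all $s$, $t$. If $h$ and $k$ exist, then
$z_{s,t}=\ga(k^{-ist})\beta(h^{-ist})$ is central.

Conversely, suppose that $z_{s,t}$ is central. It commutes with $\ga(N)$ and
$\beta(N)$, so $d^v_{t,s}$ and $d^u_{s,t}$ lie in $Z(N)$. It is fixed by $L_r$
and $L_r'$, so they are fixed by $\gamma_r$, by \eqref{eqbase}. Hence
$\nu\circ\gamma_t^u=\nu_{h_t}$, where $h_t$ is affiliated with $Z(N)^\gamma$ and
$h_{s+t}=h_sh_t$.

Put $h=h_1$, so that $h_t=h^t$ for rational $t$. On a spectral projection of $h$
where $h^{\pm1}$ are bounded, lower semicontinuity of $\nu$ gives $h_t\le h^t$
for all real $t$. Replacing $t$ by $-t$, we get $h_t=h^t$. The same argument
yields $k$. The assertion on strict structures is the case $h=k=1$.
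\end{proof}

\section{The existence criterion}\label{exist}

In this chapter, we show that, on a finite von Neumann algebra, a relatively
invariant weight produces an invariant weight on the centre (\ref{median}). We
then obtain the existence criterion (\ref{thexist}). The proof of the lemma uses
a median, in the spirit of the theorem of \cite{MS} on tight cocycles.

\begin{lemma}\label{median}
Let $\theta$ be a flow on a von Neumann algebra $N$, and $Z$ a globally
invariant von Neumann subalgebra of its centre. Suppose that there are a normal
conditional expectation $E$ and a tracial operator-valued weight $E'$ from $N$
to $Z$, both commuting with $\theta$. Suppose also that
$\nu\circ\theta_t=\nu_{h^t}$ for all $t$, where $\nu$ is a weight on $N$ and $h$
is positive, non-singular and affiliated with $Z^\theta$. Then $Z$ has a
$\theta$-invariant weight.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of positive non-singular operators affiliated with
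$Z$. For $k$ positive, non-singular and affiliated with $N$, put
\[f_k(z)=E(1_{[1,\infty)}(kz^{-1}))\quad(z\in\mathcal P),\qquad
m(k)=\sup\{z\in\mathcal P:f_k(z)\ge1/2\},\]
the supremum being taken in the extended positive part of $Z$.

We have $f_k(1/n)\uparrow1$ and $f_k(n)\downarrow0$. So there are partitions of
unity $(p_n)$ and $(q_n)$ into projections of $Z$ with $f_k(1/n)p_n\ge p_n/2$
and $f_k(n)q_n\le q_n/3$. As $E$ is $Z$-linear, it follows that
$\sum_np_n/n\le m(k)\le\sum_nnq_n$. Thus $m(k)\in\mathcal P$. By construction,
$m(zk)=z\,m(k)$ for $z\in\mathcal P$, and $m(\theta_t(k))=\theta_t(m(k))$.

Choose a weight $\mu_0$ on $Z$, and write $\mu_0\circ\theta_t=(\mu_0)_{r_t}$.
Let $k$ be the density of $\nu$ with respect to the trace $\mu_0\circ E'$. The
hypothesis on $\nu$ says that $r_t\theta_{-t}(k)=h^tk$. Hence
$r_t\theta_{-t}(m(k))=h^tm(k)$. So the weight $\mu=(\mu_0)_{m(k)}$ on $Z$
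satisfies $\mu\circ\theta_t=\mu_{h^t}$.

On the spectral projection $1_{\{1\}}(h)$, the weight $\mu$ is invariant. After
cutting by other spectral projections of $h$, and reversing time if necessary,
we may assume that $h\ge C>1$. Let $p\in Z$ be a projection with
$\mu(p)<\infty$, and put $f=\int_{-\infty}^0\theta_t(p)\,dt$. Then
$\mu(f)\le\mu(p)/\log C$, so $f$ has no infinite part.

Put $g=f(1+f)^{-1}$. Then $\theta_t(g)$ increases with $t$, so
$x=\theta_1(g)-g$ is positive and $\int_\R\theta_t(x)\,dt\le1$. The support of
$x$ is that of $\int_0^1\theta_t(p)\,dt$, so it contains $p$. Therefore
$\int_\R\theta_t\,dt$ is a semi-finite operator-valued weight from $Z$ to
$Z^\theta$. Its composition with any weight on $Z^\theta$ is invariant.
\end{proof}

\begin{theorem}\label{thexist}
Let $\bG$ be a locally compact quantum group, $(N,\ga,\gah)$ a
braided-commutative $\bG$-Yetter-Drinfel'd algebra and $\gamma$ its canonical
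flow. The following conditions are equivalent:
\begin{enumerate}
\item $\gH(N,\ga,\gah)$ carries a structure of measured quantum groupoid;
\item it carries a strict structure of the form $(T_u,\tR T_u\tR,\nu)$;
\item for some $\gamma$-cocycle $u$, the flow $\gamma^u$ has an invariant
weight;
\item the centre of the finite part of $N$ has a $\gamma$-invariant weight.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{thmqg}, (3) implies (2), and (2) clearly implies (1). The decomposition
of $N$ into its finite and properly infinite parts is preserved by every
automorphism.

Suppose (1). By \ref{thmqg}, there are $u$, $\nu$ and $h$ with
$\nu\circ\gamma_t^u=\nu_{h^t}$. Apply \ref{median} to the restriction of
$\gamma^u$ to the finite part, with $E=E'$ the centre-valued trace. As
$\gamma^u$ and $\gamma$ agree on the centre, we get (4).

Suppose (4). On the finite part, take $u=1$ and compose the given weight with
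the centre-valued trace. It remains to prove (3) for $N$ properly infinite,
which we do by the stabilization of \cite{CT}.

Choose isometries $s_n\in N$ with $\sum_ns_ns_n^*=1$, and identify
$N\otimes B(\ell^2)$ with $N$ by $x\otimes e_{ij}\mapsto s_ixs_j^*$. Then
$w_t=\sum_ns_n\gamma_t(s_n^*)$ is a $\gamma$-cocycle, and
$\gamma^w=\gamma\otimes\id$. Identify $\ell^2$ with $L^2(\R)$ and put
$u_t=(1\otimes\lambda_t)w_t$, so that $\gamma_t^u=\gamma_t\otimes\Ad\lambda_t$.
The operator-valued weight $\int_\R\gamma_t^u\,dt$ is bounded on the projections
$1\otimes1_{[-n,n]}$, which increase to $1$. So it is semi-finite, and its
composition with a weight on the fixed point algebra is $\gamma^u$-invariant.
\end{proof}

\begin{corollary}\label{corexist}
These conditions hold if $N$ is properly infinite, or if $\gamma$ is trivial on
$Z(N)$. In particular, they hold if $Z(N)$ is atomic, for instance if $N$ is a
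factor.
\end{corollary}

\begin{proof}
In the first two cases, condition (4) is clear. A flow fixes every minimal
central projection, by continuity.
\end{proof}

\section{Duality}\label{duality}

In this chapter, we show that the pseudo-multiplicative unitary attached to
$T_u$ does not depend on $u$ (\ref{pmu}). This extends the duality theorem of
\cite{ET} to the new structures (\ref{thdual}).

\subsection{The pseudo-multiplicative unitary}
Fix a weight $\nu$ on $N$, and realize the GNS map of every $\Phi_u$ in the
standard space $\cH$ of $Q$. No relative invariance of $\nu$ is needed to attach
a pseudo-multiplicative unitary $\widetilde W_u$ to $T_u$ and $\nu$ (\cite{L},
chap.~3; \cite{ET}, 5.2). Its source and target do not depend on $u$.

Let $\xi\in\cH$ be bounded for both $\ga$ and $\beta$, let $\eta\in\cH$ be
bounded for $\beta$, and put $F=(\omega_{\xi,\eta}*\id)\tGamma$. Then
\begin{equation}\label{eqpmu}
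(\omega_{\xi,\eta}*\id)(\widetilde W_u^*)\Lambda_{\Phi_u}(x)
=\Lambda_{\Phi_u}(F(x))\qquad(x\in\gN_{\Phi_u}\cap\gN_{T_u}).
\end{equation}
These formulas determine $\widetilde W_u$. Indeed, the vectors $\xi$ are dense
by (\cite{EN}, 10.12), since $\cU$ identifies the $N$-bimodule
$(\cH,\ga,\beta)$ with the standard space of $\widehat\bG\ltimes_{\gah}N$.

\begin{proposition}\label{pmu}
For every $\gamma$-cocycle $u$, we have $\widetilde W_u=\widetilde W_1$.
\end{proposition}

\begin{proof}
Put $y=(\omega_{\xi,\eta}*\id)(\widetilde W_1^*)$. The map $F$ is normal and
completely bounded, and $F(xb)=F(x)b$ for $b\in\beta(N)$. By passing to the
closure from a core, \eqref{eqpmu} gives
\[\Lambda_{\tnu\otimes\chi}((F\otimes\id)(X))
=(y\otimes1)\Lambda_{\tnu\otimes\chi}(X)\qquad(X\in\gN_{\tnu\otimes\chi}).\]
The algebra $\beta(N)$ is globally invariant under $\sigma^{\tnu}$. Multiplying
on the right by its analytic elements, we see that $y$ commutes with
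$J_{\tnu}\beta(N)J_{\tnu}$.

By \ref{absorb}, we have $\Phi_u\otimes\chi=(\tnu\otimes\chi)\circ\Ad Y^*$ for a
unitary $Y\in\beta(N)\otimes L^\infty(\R)$. So, with
$\mathcal J=J_{\tnu}\otimes J_\chi$,
\[\Lambda_{\Phi_u\otimes\chi}(X)
=\mathcal JY\mathcal J\,\Lambda_{\tnu\otimes\chi}(XY).\]
Now $(F\otimes\id)(XY)=(F\otimes\id)(X)Y$, and $\mathcal JY\mathcal J$ commutes
with $y\otimes1$. Hence
\[\Lambda_{\Phi_u\otimes\chi}((F\otimes\id)(X))
=(y\otimes1)\Lambda_{\Phi_u\otimes\chi}(X)
\qquad(X\in\gN_{\Phi_u\otimes\chi}).\]
Taking for $X$ an elementary tensor and comparing with \eqref{eqpmu}, we get the
result.
\end{proof}

\begin{theorem}\label{thdual}
Let $\nu$ be invariant under $\gamma^u$. Then $\Ad\cU$ is an isomorphism from
$\gH(N,\gah,\ga)$ onto the Hopf bimodule of the dual of the measured quantum
groupoid defined by $(T_u,\tR T_u\tR,\nu)$. In particular, the conditions of
\ref{thexist} hold for $(N,\ga,\gah)$ if and only if they hold for
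$(N,\gah,\ga)$.
\end{theorem}

\begin{proof}
The computation in the proof of (\cite{ET}, 6.3) uses only (\cite{ET}, 4.3, 6.1,
6.2), and so is valid for every weight $\nu$. It shows that $\cU$, acting on
both legs, carries the pseudo-multiplicative unitary of $\gH(N,\gah,\ga)$ to the
flipped adjoint of $\widetilde W_1$. By \ref{pmu}, this is the flipped adjoint
of $\widetilde W_u$, which is the pseudo-multiplicative unitary of the dual.

On both sides, the algebra is generated by the slices of this unitary, and the
coproduct is implemented by it (\cite{ET}, 5.2, 5.3, 6.2). This proves the first
assertion. The second follows from \ref{thexist}.
\end{proof}

\section{Groups and their duals}\label{groups}

In this chapter, we show that no hypothesis on $N$ is needed when $\bG$ is a
$\sigma$-compact locally compact group or the dual of one (\ref{corgroup}). We
use the splitting theorem of \cite{SZ}, which extends that of \cite{GK}: if
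$1\otimes N\subset\cC\subset A\otimes N$ are von Neumann algebras, then $\cC$ is
generated by $1\otimes N$ and $\cC\cap(A\otimes Z(N))$.

\begin{theorem}\label{thgroup}
Let $\bG$ be the dual of a $\sigma$-compact locally compact group $G$. Then the
canonical flow of every braided-commutative $\bG$-Yetter-Drinfel'd algebra
$(N,\ga,\gah)$ is trivial on $Z(N)$.
\end{theorem}

\begin{proof}
Here $\Gamma$ is cocommutative, and $\widehat M=L^\infty(G)$ has a cyclic and
separating unit vector $\xi_0\in H$. Put $Z=Z(N)$, $U=U^\ga$ and
\[\cC=(\widehat M\otimes N)\cap\ga^\op(N^\op)'.\]
Conjugation by $\widehat J\otimes J_\nu$ acts on $\widehat M\otimes Z$ as the
adjoint.

Let $z\in Z$ and $F=\gah^\op(z^\op)$. As $\gah$ comes from an action of $G$ by
automorphisms, $F$ lies in $\widehat M\otimes Z$. By braided-commutativity,
$F\in\cC$. By the definition of $\beta$, we have $J_{\tnu}\beta(z)J_{\tnu}=F^*$.
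So it suffices to prove that $F$ commutes with $\Delta_{\tnu}^{it}$.

The algebra $\cC$ contains $1\otimes N$. By the splitting theorem, it is
globally invariant under $\id\otimes\sigma^\nu$. By Takesaki's theorem, there is
a normal conditional expectation $E$ from $\widehat M\otimes N$ onto $\cC$ which
preserves $\omega_{\xi_0}\otimes\nu$. If $e\in\cC'$ is the projection onto the
closed span of $\cC(\xi_0\otimes H_\nu)$, then
\begin{equation}\label{eqE}
E(X)(\xi_0\otimes\eta)=eX(\xi_0\otimes\eta)
\qquad(X\in\widehat M\otimes N,\ \eta\in H_\nu).
\end{equation}

We claim that $U_{13}$ commutes with $e_{23}$. For $X\in\cC$, put
$\mathfrak b(X)=U_{13}X_{23}U_{13}^*$, an element of
$M\otimes\widehat M\otimes N$. By cocommutativity, $U_{13}$ and $U_{23}$
commute. Hence
\[U_{13}^*\ga^\op(x^\op)_{23}U_{13}=U_{23}^*\ga^\op(x^\op)_{13}U_{23}
\in M\otimes\ga^\op(N^\op).\]
This operator commutes with $X_{23}$, so $\mathfrak b(X)\in M\otimes\cC$. From
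$U_{13}X_{23}=\mathfrak b(X)U_{13}$ we get that $U_{13}$ maps $H\otimes e\cH$
into itself. So $e\cH$ is invariant under the operators
$1\otimes(\omega\otimes\id)(U)$, $\omega\in M_*$. They form a self-adjoint set,
since the antipode of $\bG$ is bounded. This proves the claim.

Let $f\in\widehat M$ and $X=E(f\otimes1)$. By the claim and \eqref{eqE}, the
operators $\mathfrak b(X)$ and $X_{23}$ agree on
$H\otimes\xi_0\otimes H_\nu$. As $\xi_0$ is separating, they are equal. Thus $X$
lies in $\widehat M\otimes N^\ga$, which is contained in $Q$ and in
$\widehat M\otimes Z$. Since $X$ commutes with $\ga^\op(N^\op)$, conjugation by
$\widehat J\otimes J_\nu$ shows that it commutes with $\ga(N)$. It also commutes
with $\widehat M\otimes1$. So $X\in Z(Q)$.

For $z'\in Z$, we have $E(f\otimes z')=E(f\otimes1)(1\otimes z')$. By normality,
$F=E(F)$ lies in the von Neumann algebra generated by $Z(Q)$ and
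$1\otimes Z=J_{\tnu}\ga(Z)J_{\tnu}$. Both commute with $\Delta_{\tnu}^{it}$.
\end{proof}

\begin{corollary}\label{corgroup}
Let $\bG$ be a $\sigma$-compact locally compact group or the dual of one. For
every braided-commutative $\bG$-Yetter-Drinfel'd algebra $(N,\ga,\gah)$, the
Hopf bimodule $\gH(N,\ga,\gah)$ carries a strict structure of measured quantum
groupoid.
\end{corollary}

\begin{proof}
For the dual of a group, use \ref{thgroup} and \ref{corexist}. For a group,
apply this to $(N,\gah,\ga)$ and use \ref{thdual}.
\end{proof}

\section{Examples}\label{examples}

In this chapter, we describe a Kac algebra (\ref{kac}) over which every flow on
an abelian von Neumann algebra is a canonical flow (\ref{thflow}). This gives
Hopf bimodules which are not measured quantum groupoids (\ref{counter}), and
others which become so only after changing $T$ (\ref{propinf}).

\subsection{A Kac algebra}\label{kac}
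Let $G$ be the $ax+b$ group, $\lambda_G$ its left regular representation and
$\Delta_G$ its modular function. The modular group of the Plancherel weight
sends $\lambda_G(g)$ to $\Delta_G(g)^{it}\lambda_G(g)$. Parametrize the subgroup
$(g_s)$ of dilations so that $\Delta_G(g_s)=e^{-s}$, and write
${}^rg=g_rgg_r^{-1}$.

Let $M$ be the crossed product of $L^\infty(G)$ by this action of $\R$. It acts
on $H=L^2(G\times\R)$ and is generated by the operators
\[(\pi(f)\xi)(g,r)=f({}^rg)\xi(g,r),\qquad(p_s\xi)(g,r)=\xi(g,r-s).\]
Let $\Gamma$ be the usual coproduct on $\pi(L^\infty(G))$, and put
$\Gamma(p_s)=p_s\otimes p_s$. This defines a locally compact quantum group
$\bK$. It is a split bicrossed product (\cite{VV}); crossed products of this
kind go back to \cite{DCa}. Its left Haar weight is dual to the left Haar
measure of $G$, and its fundamental unitary is
\[(W\xi)(g,r;h,s)=\xi(g,r+s;({}^rg)^{-1}h,s).\]
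We have $\widehat M=\mathcal L(G)\otimes L^\infty(\R)$, and $\widehat\varphi$ is
the product of the Plancherel weight and the Lebesgue measure.

It follows that
$(\id\otimes\widehat\sigma_t)(W)=(\pi(\Delta_G^{it})\otimes1)W$. Comparing with
\eqref{eqW}, we get that $\tau$ is trivial and that $\delta=\pi(\Delta_G^{-1})$,
which is central. So $\bK$ is a Kac algebra.

Put $q_s=\lambda_G(g_s)\otimes1\in\widehat M$. Then:

(a) $\widehat\Gamma(q_s)=q_s\otimes q_s$, and
$\widehat\sigma_t(q_s)=e^{-ist}q_s$;

(b) $p_s$ commutes with $q_t$;

(c) $p_t\otimes q_t$ commutes with $W$.

For (a), note that $W(\lambda_G(g')\otimes1\otimes1\otimes1)W^*$ sends $\xi$ to
$\xi(g'^{-1}g,r;({}^rg')^{-1}h,s)$, and that ${}^rg_s=g_s$. Assertion (b) is
clear. For (c), both products send $\xi$ to
$\xi(g,r+s-t;g_t^{-1}({}^rg)^{-1}h,s)$.

\begin{theorem}\label{thflow}
Let $\theta$ be a flow on an abelian von Neumann algebra $N$. There is a
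braided-commutative $\bK$-Yetter-Drinfel'd algebra $(N,\ga,\gah)$ whose
canonical flow is $\theta$.
\end{theorem}

\begin{proof}
Put $\epsilon_s(r)=e^{isr}$. The groups $(p_s)$ and $(q_s)$ are multiples of the
regular representation of $\R$. So there are normal embeddings
$\pi_p:L^\infty(\R)\to M$ and $\pi_q:L^\infty(\R)\to\widehat M$ which send
$\epsilon_s$ to $p_s$ and $q_s$. They preserve the coproducts. Let
$\vartheta(x)\in L^\infty(\R)\otimes N$ be the function $r\mapsto\theta_r(x)$,
and define actions by
\[\ga=(\pi_p\otimes\id)\vartheta,\qquad\gah=(\pi_q\otimes\id)\vartheta.\]
By \ref{kac}(c), we have $\Ad(\sigma W)(p_s\otimes q_s)=q_s\otimes p_s$, which
gives the Yetter-Drinfel'd condition. As $R(p_s)=p_{-s}$ and
$\widehat R(q_s)=q_{-s}$, braided-commutativity follows from \ref{kac}(b).

Fix a weight $\nu$ on $N$. The unitary $q_s\otimes1$ commutes with $\ga(N)$, and
$\Lambda_{\widehat\varphi}(yq_s^*)
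=e^{-s/2}\widehat Jq_s\widehat J\Lambda_{\widehat\varphi}(y)$ by \ref{kac}(a).
Using the core of \ref{action}, we get, for all $s$ and all $X\in\gN_{\tnu}$,
\[\Lambda_{\tnu}(X(q_s^*\otimes1))
=e^{-s/2}(\widehat Jq_s\widehat J\otimes1)\Lambda_{\tnu}(X).\]
Hence $\tnu\circ\Ad(q_s\otimes1)=e^{-s}\tnu$, and so
\[\sigma_t^{\tnu}(q_s\otimes1)=e^{-ist}q_s\otimes1,\qquad
J_{\tnu}(q_s\otimes1)J_{\tnu}=\widehat Jq_s\widehat J\otimes1.\]
The second relation says that $U^\ga$ commutes with $q_s\otimes1$.

So the normal homomorphism $\Pi=\Ad U^\ga\circ(\pi_q\otimes\id)$ on
$L^\infty(\R)\otimes N$ sends $\epsilon_s\otimes x$ to $(q_s\otimes1)\ga(x)$. As
$\sigma^{\tnu}$ fixes $\ga(N)$ pointwise, it follows that
$\sigma_t^{\tnu}(\Pi(F))=\Pi(F(\,\cdot\,-t))$ for all $F$. Finally, $\beta(x)$
is the image under $\Pi$ of the function $r\mapsto\theta_{-r}(x)$. Therefore
$\sigma_t^{\tnu}(\beta(x))=\beta(\theta_t(x))$.
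\end{proof}

\begin{corollary}\label{counter}
There is a braided-commutative $\bK$-Yetter-Drinfel'd algebra $(A,\ga,\gah)$,
with $A$ abelian and $A_*$ separable, such that neither $\gH(A,\ga,\gah)$ nor
$\gH(A,\gah,\ga)$ carries a structure of measured quantum groupoid.
\end{corollary}

\begin{proof}
There are non-singular transformations of a standard measure space with no
equivalent $\sigma$-finite invariant measure (\cite{O}). The suspension of such
a transformation is a flow $\theta$ on an abelian algebra $A$ with no invariant
weight. Apply \ref{thflow}, \ref{thexist} and \ref{thdual}.
\end{proof}

\begin{proposition}\label{propinf}
There is a braided-commutative Yetter-Drinfel'd algebra $(N,\ga,\gah)$ over a
Kac algebra, with $N$ properly infinite, such that $(T,\tR T\tR,\nu)$ is not a
structure of measured quantum groupoid for any weight $\nu$.
\end{proposition}

\begin{proof}
Let $G_1$ be the real Heisenberg group, so that
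$\mathcal L(G_1)\cong L^\infty(\R)\otimes B(L^2(\R))$. With the coproduct and
the adjoint action, $\mathcal L(G_1)$ is a braided-commutative
$\widehat{G_1}$-Yetter-Drinfel'd algebra (\cite{ET}, 7.2). The Plancherel trace
is invariant under the coproduct, so its Radon-Nikodym cocycle is trivial
(\cite{ET}, 3.1). As $\widehat\Delta=1$ too, the dual weight is a trace. Hence
the canonical flow is trivial.

Let $A$ and $\theta$ be as in the proof of \ref{counter}, and consider
$N=A\otimes\mathcal L(G_1)$ over $\bK\times\widehat{G_1}$. The crossed product,
the map $\beta$ and the operator-valued weight $T$ are the tensor products of
those of the two factors. So $\gamma=\theta\otimes\id$.

Suppose that $(T,\tR T\tR,\nu)$ is a structure of measured quantum groupoid. By
\ref{thmqg}, we have $\nu\circ\gamma_t=\nu_{h^t}$. Apply \ref{median} with
$Z=A\otimes L^\infty(\R)$, $E'=\id\otimes\Tr$ and $E=\id\otimes\omega$, for a
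normal state $\omega$ on $B(L^2(\R))$. We get an invariant weight on
$A\otimes L^\infty(\R)$. Apply \ref{median} again, to
$A\subset A\otimes L^\infty(\R)$, with $h=1$ and with $E=E'$ given by a faithful
normal state on $L^\infty(\R)$. We get a $\theta$-invariant weight on $A$, a
contradiction.
\end{proof}

\begin{remark}
By \ref{corexist}, the Hopf bimodule of \ref{propinf} is nevertheless a measured
quantum groupoid, for a suitable $T_u$.

The example contradicts (\cite{ET}, 3.10 and 5.10(i)). These rest on (\cite{ET},
3.7), where a weight invariant under the bidual action is taken to be invariant
under a cocycle-equivalent action. The results of \cite{ET} used here are not
affected. They depend on that statement only through the formula (\cite{ET},
3.8(i)) for the canonical implementation of an action of the Drinfel'd double,
and this formula is also deduced from \cite{DC} in (\cite{ET}, 2.4.5). The
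compatibility of canonical implementations with arbitrary morphisms of quantum
groups is proved in \cite{Kr}.
\end{remark}

\end{document}
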